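\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\DeclareMathOperator{\dist}{dist}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\SS{{\cal S}}

\title{A Note On Convex Universal Graphs\\ for Trees and Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many edges a graph on points in convex position needs
in order to contain a crossing-free copy of every $n$-vertex tree.
On $n$ points the answer is $\Theta(n^2/\log n)$.
This settles a problem left open by Frati, Hoffmann, and T\'oth (2023);
the previous bounds were $\Omega(n\log n)$ and $O(n^2)$.
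For trees of bounded degree we also find the effect of additional points:
on $n+s$ points, where $0\le s\le n$, the answer is $\Theta(n^2/(s+\log n))$.
In particular, $(1+\varepsilon)n$ points and linearly many edges suffice for these trees.

For $n$-vertex outerplanar graphs on $n$ points we show that $\Theta(n^2)$ edges are required,
which improves the bound $\Omega_h(n^{2-1/h})$ of Frati, Hoffmann, and T\'oth.
This follows from a bound for cycles with at most $h$ disjoint chords
that is tight up to an absolute constant for all $n$ and~$h$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{geometric graph} is a graph whose vertices are points in the plane
and whose edges are straight-line segments.
It is \emph{convex} if the points are in convex position.
An \emph{embedding} of a graph $H$ into a geometric graph $G$ is an injection $V(H)\to V(G)$
that maps the edges of $H$ to pairwise non-crossing edges of~$G$.
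We call $G$ \emph{universal} for a family of graphs if every member of the family has an embedding into~$G$.
We write $f_t(n)$ and $f_o(n)$ for the least number of edges of an $n$-vertex convex geometric graph
that is universal for $n$-vertex trees and for $n$-vertex outerplanar graphs, respectively.
Further, $f_\Delta(n,s)$ is the least number of edges of a convex geometric graph on $n+s$ vertices
that is universal for $n$-vertex trees of maximum degree at most~$\Delta$.
The following outerplanar graphs will play a special role.

\begin{definition}[Chorded Cycles]
An \emph{$h$-chorded $n$-cycle} consists of the boundary cycle of a convex $n$-gon
and at most $h$ diagonals, no two of which cross or share an endpoint.
We write $f_c(n,h)$ for the least number of edges of an $n$-vertex convex geometric graph
that is universal for $h$-chorded $n$-cycles.
\end{definition}

For abstract graphs, where crossings are ignored,
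Chung and Graham \cite{CG78,CG83} initiated the study of the least number of edges of an $n$-vertex graph
containing all $n$-vertex trees. Its order is $n\log n$.
The precise asymptotic value $(1+o(1))n\ln n$ is now known,
with the lower bound due to Gy\H{o}ri, Li, Salia, and Tompkins \cite{GLST}
and the upper bound due to He, Salia, and Tompkins \cite{HST}.
For trees of bounded degree, $O(n)$ edges suffice \cite{BCLR}.

Frati, Hoffmann, and T\'oth \cite{FHT} introduced the geometric version of the problem.
They constructed an $n$-vertex geometric graph with $O(n\log n)$ edges that is universal for $n$-vertex forests.
Its vertices are far from convex position.
In the convex setting they obtained the same bound for caterpillars.
For all trees, nothing better than the trivial bound $f_t(n)\le f_o(n)\le\binom n2$ was known.
It holds because every outerplanar graph can be drawn without crossings on points in convex position.

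\smallskip
As for lower bounds, the abstract problem gives $f_t(n)=\Omega(n\log n)$.
For outerplanar graphs, Frati, Hoffmann, and T\'oth showed that cycles with $h$ disjoint chords
force $\Omega_h(n^{2-1/h})$ edges, with a constant depending on~$h$,
and they gave a matching construction for two chords.
Thus $f_o(n)\ge n^{2-o(1)}$, whereas caterpillars need only $O(n\log n)$ edges.
Trees lie between these two families, and their work leaves the following question open.

\begin{question}[cf.~\cite{FHT}]
\label{question:trees}
How many edges does an $n$-vertex convex geometric graph need in order to be universal for $n$-vertex trees?
\end{question}

\section{Outline}

Throughout, $\log$ is the binary logarithm.
Our main result answers Question~\ref{question:trees} and is proved in Section~\ref{sec:trees}.

\begin{theorem}
\label{thm:trees}
We have $f_t(n)=\Theta(n^2/\log n)$.
The lower bound is already forced by trees of maximum degree~$3$.
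\end{theorem}

Convexity therefore costs a factor of order $n/\log^2 n$.
For bounded degree this cost arises only because every point has to be used.
In Section~\ref{sec:spare} we determine how it decreases when spare points are available.

\begin{theorem}
\label{thm:spare}
For every fixed $\Delta\ge3$ and all $0\le s\le n$, we have
\[
f_\Delta(n,s)=\Theta\!\left(\frac{n^2}{s+\log n}\right).
\]
\end{theorem}

For $s=\varepsilon n$ this gives a universal geometric graph with $O(n/\varepsilon)$ edges.
To our knowledge, the best earlier bound for bounded-degree trees was the $O(n\log n)$ bound of \cite{FHT},
even without the convexity requirement.

Section~\ref{sec:chords} shows that the logarithmic saving in Theorem~\ref{thm:trees}
does not extend to outerplanar graphs.

\begin{theorem}
\label{thm:chords}
For all $n\ge3$ and $h\ge1$, we have $f_c(n,h)=\Theta(n^{2-1/h})$,
where the implied constants depend on neither $n$ nor~$h$.
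\end{theorem}

\begin{corollary}
\label{cor:outerplanar}
We have $f_o(n)=\Theta(n^2)$.
The lower bound is already forced by outerplanar graphs of maximum degree~$3$ with at most $n+\lceil\log n\rceil$ edges.
\end{corollary}

The upper bound in Theorem~\ref{thm:chords} is a direct consequence of a theorem of
Alon, Bukh, and Sudakov \cite{ABS}; the new part is the lower bound with an absolute constant.
All other proofs are self-contained, and we do not optimize constants.
We identify the vertices of an $N$-vertex convex geometric graph with $\ZZ_N$ in clockwise order.
Two edges with four distinct endpoints then cross if and only if their endpoints alternate.

\section{Proof of Theorem~\ref{thm:trees}}
\label{sec:trees}

In a rooted tree, $T_v$ denotes the subtree formed by $v$ and its descendants,
and $|T_v|$ is its number of vertices.

\subsection{The Lower Bound}

We exhibit a large family of trees, each of which can be recovered from a few host edges used by its embedding
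and a little further information. Then we compare the size of the family with a binomial coefficient.
This way of counting is familiar from lower bounds for universal point sets \cite{CHK,SSS}.
The difficulty here is that a tree has exponentially many embeddings,
so we need trees that force informative edges in all of them.
We allow spare points from the start, since Theorem~\ref{thm:spare} requires this.

\begin{lemma}
\label{lem:arcs}
Let a tree $T$ be drawn without crossings on points in convex position, and let $e$ be an edge of~$T$.
Then each component of $T-e$ occupies consecutive positions in the cyclic order of $V(T)$.
\end{lemma}
\begin{proof}
Otherwise there are vertices $x,y,x',y'$ in this cyclic order
with $x,x'$ in one component and $y,y'$ in the other.
The $x$--$x'$ path and the $y$--$y'$ path are vertex-disjoint and run inside the convex hull of the points,
so they cross.
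\end{proof}

\begin{definition}[Forks]
\label{def:forks}
A \emph{fork of length $\ell\ge1$} consists of a \emph{claw}, with center $c$ and leaves $a,d,d'$,
and two \emph{tails}. The tails are paths on $\ell$ further vertices each.
An end of one tail is joined to~$d$, and an end of the other is joined to~$d'$.

For positive integers $\ell_1,\dots,\ell_{2k}$ with $10k+2\sum_i\ell_i<n$,
the labeled $n$-vertex tree $T(\ell_1,\dots,\ell_{2k})$ is built as follows.
\begin{itemize}
\item Take a path $b_1\cdots b_{2k}$ and forks $F_1,\dots,F_{2k}$ of lengths $\ell_1,\dots,\ell_{2k}$,
and join $b_i$ to the vertex $a$ of~$F_i$. Call the result $T'$ and root it at~$b_1$.
\item Join $b_1$ to an end of a path $Q$ formed by the remaining $n-10k-2\sum_i\ell_i$ vertices.
\end{itemize}
\end{definition}

These trees have maximum degree~$3$.
Consider an embedding of one of them into a convex geometric graph.
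By Lemma~\ref{lem:arcs}, the vertices of $T'$ are consecutive among the used points,
and the non-empty path $Q$ fills the remaining used points.
Reading clockwise, we obtain a linear order of $V(T')$.
By Lemma~\ref{lem:arcs} again, every subtree $T'_v$ is an interval of this order.
In particular, forks and tails are intervals.
Contracting each tail to a single vertex gives a linear order of a rooted tree on $14k$ vertices,
and this rooted tree does not depend on $\ell_1,\dots,\ell_{2k}$.
We call its linear order the \emph{pattern} of the embedding.
An edge \emph{jumps over} a tail if the tail lies between its endpoints.

\begin{lemma}
\label{lem:patterns}
\noindent
\begin{enumerate}[(i)]
\item For given $k$, there are at most $288^{2k}$ patterns.
\item In every fork, some edge of the claw jumps over a tail of that fork.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A linear order in which all subtrees are intervals is determined by specifying, for every vertex,
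the order of that vertex and the subtrees of its children.
This gives at most $6,2,6,2,2$ choices at $b_i$ and at the vertices $a,c,d,d'$ of $F_i$, respectively.
The product of these numbers is~$288$.

(ii) Both the fork and the fork without $a$ are intervals, so $a$ is the first or the last vertex of the fork.
Similarly, each of $d$ and $d'$ is directly next to its own tail in the order.
Suppose that no claw edge jumps over a tail.
Then the four claw vertices are consecutive, and since they include~$a$, they lie at one end of the fork.
Hence only one of them is directly next to a tail of this fork. This contradicts $d\ne d'$.
\end{proof}

\begin{lemma}
\label{lem:lower}
For all $n\ge2$ and $s\ge0$, we have $f_3(n,s)\ge 10^{-9}\,n^2/(s+\lceil\log n\rceil)$.
\end{lemma}
\begin{proof}
Let $G$ be a convex geometric graph with $n+s$ vertices and $m$ edges
that is universal for $n$-vertex trees of maximum degree at most~$3$. Put $k:=s+\lceil\log n\rceil$.
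If $k>n/32$, then $m\ge n-1\ge n^2/(64k)$ and we are done.
So assume $k\le n/32$, and put $L:=\lfloor n/(8k)\rfloor\ge n/(16k)$.
Since $10k+4kL<n$, the tree $T(\ell_1,\dots,\ell_{2k})$ is defined
for each of the $L^{2k}$ sequences in $\{1,\dots,L\}^{2k}$.
Fix an embedding into $G$ for each sequence.

Let $F_{(1)},\dots,F_{(2k)}$ be the forks in the order in which they appear in the embedding,
and let $\ell_{(1)},\dots,\ell_{(2k)}$ be their lengths.
In each of $F_{(2)},F_{(4)},\dots,F_{(2k)}$, \emph{mark} the first of the edges $ca,cd,cd'$ that jumps over a tail.
It exists by Lemma~\ref{lem:patterns}(ii), and the pattern tells us which edge it is.
We record:
\begin{enumerate}[(1)]
\item the vertex $x$ of $G$ that carries the first vertex of $T'$;
\item the pattern;
\item the set of the $k$ edges of $G$ that carry marked edges;
\item for each of the $2k$ endpoints of these edges, in clockwise order from~$x$,
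the number of unused vertices of $G$ that are passed on the way from $x$ to this endpoint.
\end{enumerate}

We claim that the record determines $(\ell_1,\dots,\ell_{2k})$.
Items (1), (3), and (4) give the ranks of the $2k$ endpoints in the linear order of $V(T')$.
As the forks are disjoint intervals, the $(2j-1)$-st and the $2j$-th of these ranks
belong to the marked edge of $F_{(2j)}$. Call them $y_j<z_j$. Then
\[
z_j-y_j=\alpha_j+\beta_j\,\ell_{(2j)}
\qquad\text{and}\qquad
y_j=\alpha'_j+\beta'_j\,\ell_{(2j)}+2\big(\ell_{(1)}+\dots+\ell_{(2j-1)}\big).
\]
Here $\alpha_j,\alpha'_j$ count vertices outside the tails,
$\beta_j\in\{1,2\}$ is the number of tails that the edge jumps over,
and $\beta'_j$ is the number of tails of $F_{(2j)}$ that precede the edge.
All four numbers are determined by the pattern.
The first equation yields $\ell_{(2j)}$ for every~$j$.
The second then yields $\ell_{(1)},\ell_{(3)},\dots$ one after another.
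Since the pattern also gives the order of the forks, the claim follows.

Item (4) is a non-decreasing sequence of $2k$ numbers from $\{0,\dots,s\}$,
so it has $\binom{s+2k}{2k}\le2^{s+2k}$ possible values.
Moreover, $s\le n$ and hence $(n+s)2^s\le2^{k+1}\le4^k$.
Counting records, we obtain
\[
L^{2k}\le(n+s)\cdot288^{2k}\cdot\binom mk\cdot2^{s+2k}
\le\left(\frac{16\cdot288^2\cdot e\,m}{k}\right)^{k}.
\]
Therefore
\[
m\ge\frac{kL^2}{16\cdot288^2\,e}\ge\frac{n^2}{4096\cdot288^2\,e\,k}\ge10^{-9}\,\frac{n^2}{k}.
\qedhere
\]
\end{proof}

\subsection{A Layout with Few Long Edges}
\label{ssec:layout}

Root a tree $T$ arbitrarily.
As in the heavy path decomposition of Sleator and Tarjan \cite{ST},
single out a child with a largest subtree at every non-leaf vertex, and let it be the last child.
We list the vertices in the resulting preorder.
The vertices strictly between a vertex $u$ and its child $v$ are exactly those in the subtrees of the earlier children of~$u$.
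Consequently, placing the vertices clockwise in this order produces no crossings.

Put $\lambda(u):=|T_u|-|T_v|$ if $v$ is the last child of~$u$, and $\lambda(u):=1$ if $u$ is a leaf.
Every child of $u$ comes at most $\lambda(u)$ places after~$u$.

\begin{lemma}
\label{lem:long}
For every vertex $v$ and every $x>0$, at most $2|T_v|/x$ vertices $u$ of $T_v$ satisfy $\lambda(u)\ge x$.
\end{lemma}
\begin{proof}
If $|T_v|<x$, there is no such vertex.
For $|T_v|\ge x$ we prove the bound $2|T_v|/x-1$ by induction.
Call a child $y$ of $v$ \emph{big} if $|T_y|\ge x$.
If there is no big child, only $v$ can be counted, and $1\le2|T_v|/x-1$.
If there are at least two, induction gives at most $1+2|T_v|/x-2$ vertices.
If $y$ is the only big child, then it is the last child.
The vertex $v$ contributes at most $\lambda(v)/x$, so the total is at most
$\lambda(v)/x+2|T_y|/x-1\le2|T_v|/x-1$.
\end{proof}

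\subsection{The Upper Bound}

We will rotate the layout so that the roughly $\log n$ vertices with the longest edges
land on host vertices of sufficiently large degree.
The next lemma is a nested variant of the universal tuples of Alon, Bukh, and Sudakov \cite{ABS},
and its proof follows their random construction of universal sets.

\begin{lemma}
\label{lem:ranks}
Let $n$ be sufficiently large and $K:=\lfloor(\ln n)/4\rfloor$.
There is a map $\kappa\colon\ZZ_n\to\{1,\dots,K\}$ such that
\begin{enumerate}[(i)]
\item $\sum_{z\in\ZZ_n}1/\kappa(z)\le4n/K$, and
\item for all distinct $z_1,\dots,z_K\in\ZZ_n$ there is a $t\in\ZZ_n$ with $\kappa(z_i+t)\le i$ for $i=1,\dots,K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the values $\kappa(z)$ independently with $\Pr[\kappa(z)\le i]=(i/K)^2$.
Then $\EE[1/\kappa(z)]=\sum_{i=1}^K\frac{2i-1}{iK^2}\le2/K$,
so (i) holds with probability at least $1/2$ by Markov's inequality.

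Fix $z_1,\dots,z_K$. A given $t$ works with probability $(K!/K^K)^2\ge e^{-2K}\ge n^{-1/2}$.
The set $\{z_1+t,\dots,z_K+t\}$ meets $\{z_1+t',\dots,z_K+t'\}$ for at most $K^2$ values of~$t'$, including $t'=t$.
Hence we can greedily select at least $n/K^2$ values of $t$ with pairwise disjoint sets,
and the corresponding events are independent.
Thus (ii) fails with probability at most $n^K\exp(-\sqrt n/K^2)$, which tends to~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}.]
The lower bound is Lemma~\ref{lem:lower} with $s=0$.
For the upper bound, take $K$ and $\kappa$ from Lemma~\ref{lem:ranks}.
Join each $z\in\ZZ_n$ to $z+1,\dots,z+\lfloor2n/\kappa(z)\rfloor$, ignoring loops and repetitions.
This convex geometric graph has at most $8n^2/K=O(n^2/\log n)$ edges.

Given an $n$-vertex tree, number its vertices $v_1,\dots,v_n$ by non-increasing value of~$\lambda$.
Lemma~\ref{lem:long} gives $\lambda(v_i)\le2n/i$.
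Let $z_i$ be the position of $v_i$ in the preorder, and choose $t$ for $z_1,\dots,z_K$ as in Lemma~\ref{lem:ranks}(ii).
Then $\kappa(z_i+t)\le i$ holds for all~$i$, because it is automatic for $i>K$.
Map $v_i$ to $z_i+t$.
This point is joined to the next $\lfloor2n/i\rfloor\ge\lambda(v_i)$ points, which include the images of all children of~$v_i$.
The drawing has no crossings, so it is an embedding.
\end{proof}

\section{Proof of Theorem~\ref{thm:spare}}
\label{sec:spare}

We again use the order from Section~\ref{ssec:layout},
but now we spend spare points to move both ends of each long edge to multiples of a large power of two.
Rounding positions in this way is a common device in labeling schemes for trees; see for example \cite{DKR}.
Moving a vertex may stretch the short edges around it,
so we let the required power of two decay gradually with the distance in the tree.

\begin{lemma}
\label{lem:spare}
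For $\Delta\ge3$ and $1\le s\le n$, we have $f_\Delta(n,s)\le2304\,\Delta^3n^2/s$.
\end{lemma}
\begin{proof}
Put $M:=24n/s\ge24$ and number the host vertices $1,\dots,n+s$ clockwise.
For every $j\ge0$, join any two multiples of $2^j$ whose difference is at most $12\Delta^3M3^j$.
The number of edges is at most
\[
\sum_{j\ge0}\frac{2n}{2^j}\cdot\frac{12\Delta^3M3^j}{2^j}=96\Delta^3Mn=2304\,\Delta^3n^2/s.
\]
Let $T$ be an $n$-vertex tree of maximum degree at most~$\Delta$.

\paragraph*{Step 1: Weights.}
For a vertex $u$, let $j(u)$ be the least integer $j\ge0$ with $\lambda(u)\le M3^j$.
Put $\beta(u):=2^{j(u)}$ if $j(u)\ge1$, and $\beta(u):=0$ otherwise.
By Lemma~\ref{lem:long}, every subtree $T_v$ satisfies
\begin{equation}
\label{eq:beta}
\sum_{u\in T_v}\beta(u)\le\sum_{j\ge1}2^j\cdot\frac{2|T_v|}{M3^{j-1}}=\frac{12|T_v|}{M}.
\end{equation}
Define
\[
\omega(v):=\sum_{z\in T}\beta(z)\,(2\Delta)^{-\dist(z,v)}
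\qquad\text{and}\qquad
q(v):=\big\lfloor\log\max\{1,\omega(v)\}\big\rfloor.
\]
Then $q(v)\ge j(v)$, $2^{q(v)}\le1+\omega(v)$, and $\omega(v)<2^{q(v)+1}$.
For adjacent vertices $u,v$ we have $\omega(v)\le2\Delta\,\omega(u)$ and vice versa.
Hence $|q(u)-q(v)|\le1+\log(2\Delta)$, which gives
\begin{equation}
\label{eq:levels}
3^{|q(u)-q(v)|}\le12\Delta^2.
\end{equation}
At most $\Delta^d$ vertices have distance $d$ from a given vertex~$z$. Therefore
\begin{equation}
\label{eq:decay}
\sum_{v\ne z}(2\Delta)^{-\dist(z,v)}\le1.
\end{equation}

\paragraph*{Step 2: Placement.}
Starting from position~$0$, go through the vertices in preorder,
and place each vertex $v$ at the least multiple of $2^{q(v)}$ that is larger than the previous position.
This advances the position by at most $2^{q(v)}\le1+\omega(v)$.
By \eqref{eq:beta} and~\eqref{eq:decay}, the last position is at most
\[
n+\sum_v\omega(v)\le n+2\sum_z\beta(z)\le n+24n/M=n+s.
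\]
So all vertices fit, and the drawing has no crossings.

\paragraph*{Step 3: Edges.}
Let $v$ be a child of~$u$, and let $S$ be the set of vertices strictly between them in preorder.
Then $|S|<\lambda(u)$, and $S$ is a disjoint union of subtrees of children of~$u$.
In $\sum_{y\in S}\omega(y)$, the terms with $z\in S$ contribute at most $24|S|/M\le|S|$,
by \eqref{eq:beta} and~\eqref{eq:decay}.
For $z\notin S$ and $y\in S$ we have $\dist(z,y)=\dist(z,u)+\dist(u,y)$,
so by \eqref{eq:decay} the terms with $z\notin S$ contribute at most $\omega(u)$.
Hence the positions of $u$ and $v$ differ by at most
\[
\sum_{y\in S\cup\{v\}}(1+\omega(y))
\le2\lambda(u)+(2\Delta+1)\,\omega(u)
\le(2M+4\Delta+2)\,3^{q(u)}
\le\Delta M3^{q(u)},
\]
where the last step uses $M\ge24$ and $\Delta\ge3$.
Let $j:=\min\{q(u),q(v)\}$.
Both positions are multiples of~$2^j$, and by \eqref{eq:levels} they differ by at most $12\Delta^3M3^j$.
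So they are adjacent in the host.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spare}.]
The lower bound follows from Lemma~\ref{lem:lower}, as $f_\Delta(n,s)\ge f_3(n,s)$.
For $s>\log n$, the upper bound is Lemma~\ref{lem:spare}.
For $s\le\log n$, add $s$ isolated vertices to the graph from Theorem~\ref{thm:trees}.
\end{proof}

\section{Proof of Theorem~\ref{thm:chords} and Corollary~\ref{cor:outerplanar}}
\label{sec:chords}

A crossing-free spanning cycle on points in convex position is the boundary of their convex hull.
Indeed, a diagonal on the cycle would separate two points that the rest of the cycle has to connect.
So, as in \cite{FHT}, the only embeddings of a chorded cycle on $\ZZ_n$ into a graph on $\ZZ_n$
are rotations $x\mapsto t+x$ and reflections $x\mapsto t-x$.
Our task is to find non-crossing chords such that each of these maps sends some chord to a non-edge.

We will use nested chords.
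Their lengths are fixed first, and their midpoints are then located with increasing precision.
Chords of similar length must have close midpoints, so they are moved together until late in the process.

\subsection{Avoiding All Rotations}

Put $w_0:=n/32$, and for $j\ge0$ put $\eta_j:=2^{-j-2}$ and $w_{j+1}:=\eta_jw_j$.

\begin{lemma}
\label{lem:avoid}
Let $\SS\subseteq\{0,1\}^J$ have $h$ elements, where $2^J\le2h$.
Let $A_\sigma\subseteq\ZZ_n$, for $\sigma\in\SS$, be sets of average size $a<2^{-44}n^{1-1/h}$.
Then there are integers $p_\sigma$, for $\sigma\in\SS$, with the following properties.
\begin{enumerate}[(i)]
\item If $\sigma$ and $\tau$ agree in their first $j$ bits, then $|p_\sigma-p_\tau|\le\lceil w_j\rceil$.
\item There is no $t\in\ZZ_n$ such that $t+p_\sigma\in A_\sigma$ for all $\sigma\in\SS$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an interval $I\subseteq\RR$, let $\mu_\sigma(I)$ be the measure of the set of all $x\in I$
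with $(\lfloor x\rfloor\bmod n)\in A_\sigma$.
We construct half-open intervals $I^0_\sigma\supseteq I^1_\sigma\supseteq\dots\supseteq I^J_\sigma$
such that $I^j_\sigma$ has length $w_j$ and depends only on the first $j$ bits of~$\sigma$.
While doing so, we control
\[
\Phi_j:=\sup_{t\in\RR}\ \prod_{\sigma\in\SS}\frac{\mu_\sigma(t+I^j_\sigma)}{w_j}.
\]
We start with $I^0_\sigma:=[0,w_0)$.
As $w_0\le n$, we have $\mu_\sigma(t+I^0_\sigma)\le|A_\sigma|$,
and the inequality of arithmetic and geometric means gives $\Phi_0\le(32a/n)^h$.

\paragraph*{One refinement.}
Let $0\le j<J$, and write $\eta:=\eta_j$ and $w:=w_j$.
Partition $\SS$ into classes according to the first $j+1$ bits.
Each class has at most $\gamma_j:=2^{J-j-1}$ members, and they all have the same interval~$I^j_\sigma$.
Independently for each class, choose a uniformly random subinterval of this interval of length $(\eta+\eta^2)w$.
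Let $R_\sigma$ be the subinterval chosen for the class of~$\sigma$.
Since $\eta\le1/4$, any given point lies in $R_\sigma$ with probability at most
\[
\frac{\eta+\eta^2}{1-\eta-\eta^2}\le\eta(1+4\eta).
\]
Thus, for fixed $t$, the random variable $X_\sigma(t):=\mu_\sigma(t+R_\sigma)/(\eta w)$ satisfies
$\EE X_\sigma(t)\le(1+4\eta)\,\mu_\sigma(t+I^j_\sigma)/w$.
We use independence between classes, and within each class H\"older's inequality for $\gamma_j$ factors,
padded with factors equal to~$1$ if necessary. This yields
\begin{equation}
\label{eq:holder}
\EE\prod_{\sigma\in\SS}X_\sigma(t)^{1/\gamma_j}
\le\prod_{\sigma\in\SS}\big(\EE X_\sigma(t)\big)^{1/\gamma_j}
\le\big((1+4\eta)^h\,\Phi_j\big)^{1/\gamma_j}.
\end{equation}
The number of multiples of $\eta^2w$ in $[0,n)$ is the integer
\[
N_j:=\frac{n}{\eta^2w}=2^{(j^2+7j+18)/2}\le2^{(j+3)^2}.
\]
Sum \eqref{eq:holder} over these $N_j$ values of~$t$,
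and fix a choice of the subintervals for which the sum is at most its expectation.
Then each of these values satisfies $\prod_\sigma X_\sigma(t)\le N_j^{\gamma_j}(1+4\eta)^h\,\Phi_j$.

Let $I^{j+1}_\sigma$ be the initial part of $R_\sigma$ of length $\eta w=w_{j+1}$.
If $t'\in[0,n)$ is arbitrary and $t$ is the largest multiple of $\eta^2w$ with $t\le t'$,
then $t'+I^{j+1}_\sigma\subseteq t+R_\sigma$ for all~$\sigma$.
Since each $\mu_\sigma$ is invariant under translation by~$n$, we conclude that
\[
\Phi_{j+1}\le N_j^{\gamma_j}\,(1+4\eta_j)^h\,\Phi_j.
\]

\paragraph*{The total loss.}
We have
\[
\sum_{j<J}\gamma_j\log N_j\le2^J\sum_{j\ge0}\frac{(j+3)^2}{2^{j+1}}=18\cdot2^J\le36h
\qquad\text{and}\qquad
\prod_{j\ge0}(1+4\eta_j)\le e^2<8.
\]
Hence $\Phi_J\le(2^{44}a/n)^h<1/n$.
Finally, choose points $x_\sigma\in I^J_\sigma$ uniformly and independently, and put $p_\sigma:=\lfloor x_\sigma\rfloor$.
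Property (i) always holds, because $x_\sigma$ and $x_\tau$ lie in a common interval of length~$w_j$.
For each $t\in\{0,\dots,n-1\}$, the probability that $t+p_\sigma\in A_\sigma$ for all $\sigma$ is at most $\Phi_J<1/n$.
So (ii) holds with positive probability.
\end{proof}

\subsection{Choosing the Chords}

\begin{lemma}
\label{lem:chords}
If $n\ge2^{10}$ and $1\le h\le\lceil\log n\rceil$, then $f_c(n,h)\ge2^{-50}n^{2-1/h}$.
\end{lemma}
\begin{proof}
Suppose that a convex geometric graph $G$ on $\ZZ_n$ with $m<2^{-50}n^{2-1/h}$ edges
is universal for $h$-chorded $n$-cycles.
Let $G'$ be the union of $G$ and its image under $x\mapsto-x$.
Then $G'$ contains a \emph{rotation} of every $h$-chorded $n$-cycle.
For integers $1\le r\le n/4$, put
\[
B_r:=\big\{p\in\ZZ_n:\{p-r,p+r\}\in E(G')\big\}.
\]
Each edge of $G'$ arises from at most two pairs $(p,r)$, so $\sum_r|B_r|\le4m$.

Let $J:=\lceil\log h\rceil$ and let $\SS$ be any $h$-element subset of $\{0,1\}^J$.
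Define integers $H_J,\dots,H_1$ recursively by
\[
H_j:=\lceil w_{j-1}\rceil+1+\sum_{i>j}H_i.
\]
Using $w_j\le4^{-j}w_0$, $2^J\le2h$, and $h\le n/64$, we get
\[
\sum_{j=1}^JH_j=\sum_{j=1}^J2^{j-1}\big(\lceil w_{j-1}\rceil+1\big)\le2w_0+2^{J+1}\le n/8.
\]
For a shift $r_0\in\{1,\dots,\lfloor n/8\rfloor\}$, put $r_\sigma:=r_0+\sum_j\sigma_jH_j$, so that $1\le r_\sigma\le n/4$.
If $r_0$ is chosen uniformly, then each $|B_{r_\sigma}|$ has expectation at most $4m/\lfloor n/8\rfloor\le64m/n$.
Fix $r_0$ such that the sets $A_\sigma:=B_{r_\sigma}$ have average size at most $64m/n<2^{-44}n^{1-1/h}$,
and take the integers $p_\sigma$ from Lemma~\ref{lem:avoid}.

If $\sigma$ and $\tau$ first differ in bit~$j$, then property (i) gives
\[
|r_\sigma-r_\tau|\ge H_j-\sum_{i>j}H_i=\lceil w_{j-1}\rceil+1>|p_\sigma-p_\tau|.
\]
Hence the intervals $[p_\sigma-r_\sigma,p_\sigma+r_\sigma]$ are nested and have distinct endpoints.
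Their lengths are between $2$ and $n/2$.
So the $h$ pairs $\{p_\sigma-r_\sigma,p_\sigma+r_\sigma\}$, read modulo~$n$, are the chords of an $h$-chorded $n$-cycle.
By property (ii), no rotation of this graph is contained in~$G'$, a contradiction.
\end{proof}

For the matching construction we need the following result.

\begin{lemma}[Alon, Bukh, and Sudakov {\cite[Theorem~1.3]{ABS}}]
\label{lem:abs}
For sufficiently large $n$ and every $h\ge2$, there is a set $U\subseteq\ZZ_n$ with $|U|\le72\,n^{1-1/h}$
that contains a translate of every $h$-element subset of~$\ZZ_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:chords}.]
Since $n\le f_c(n,h)\le n^2$, we may assume that $n$ is larger than a suitable absolute constant.
For $h\le\lceil\log n\rceil$, the lower bound is Lemma~\ref{lem:chords}.
For the upper bound, take $U$ from Lemma~\ref{lem:abs}, or a single point if $h=1$.
Let the host consist of the boundary cycle and all edges with an endpoint in~$U$.
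It has at most $73\,n^{2-1/h}$ edges,
and every $h$-chorded $n$-cycle can be rotated so that each chord has an endpoint in~$U$.

For $h>\lceil\log n\rceil$, we have $n^2/2\le n^{2-1/h}\le n^2$ and
$n^2\ge f_c(n,h)\ge f_c(n,\lceil\log n\rceil)\ge2^{-51}n^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:outerplanar}.]
Chorded cycles are outerplanar and have maximum degree at most~$3$.
Therefore $\binom n2\ge f_o(n)\ge f_c(n,\lceil\log n\rceil)=\Omega(n^2)$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The logarithm in Theorem~\ref{thm:trees} has the same origin in both bounds.
The choice of a rotation is worth $\log n$ bits,
which is enough to accommodate about $\log n$ vertices with long edges.
A tree can be laid out so that all its other edges have length $O(n/\log n)$.
An outerplanar graph may instead have many nested edges of linear length,
and this accounts for the difference between Theorem~\ref{thm:trees} and Corollary~\ref{cor:outerplanar}.

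\medskip

Our constants are far apart.
We do not know whether $f_t(n)\log n/n^2$ and $f_o(n)/n^2$ converge.

\medskip

The lower bound in Theorem~\ref{thm:spare} applies to trees of arbitrary degree, but the upper bound does not.
It cannot do so for $s=n$, since $\Omega(n\log n)$ edges are needed regardless of the number of host vertices \cite{CG78}.
It would be interesting to find the trade-off for all trees, and also for outerplanar graphs.
Finally, all our lower bounds rely on convex position.
They say nothing about universal geometric graphs for outerplanar graphs on other point sets.

\begin{thebibliography}{BCLR89}

\bibitem[ABS09]{ABS}
N.~Alon, B.~Bukh, and B.~Sudakov.
\newblock Discrete Kakeya-type problems and small bases.
\newblock {\em Israel Journal of Mathematics}, 174:285--301, 2009. arXiv:0711.1604.

\bibitem[BCLR89]{BCLR}
S.~N. Bhatt, F.~R.~K. Chung, F.~T. Leighton, and A.~L. Rosenberg.
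\newblock Universal graphs for bounded-degree trees and planar graphs.
\newblock {\em SIAM Journal on Discrete Mathematics}, 2(2):145--155, 1989.

\bibitem[CG78]{CG78}
F.~R.~K. Chung and R.~L. Graham.
\newblock On graphs which contain all small trees.
\newblock {\em Journal of Combinatorial Theory, Series B}, 24(1):14--23, 1978.

\bibitem[CG83]{CG83}
F.~R.~K. Chung and R.~L. Graham.
\newblock On universal graphs for spanning trees.
\newblock {\em Journal of the London Mathematical Society}, 27(2):203--211, 1983.

\bibitem[CHK15]{CHK}
J.~Cardinal, M.~Hoffmann, and V.~Kusters.
\newblock On universal point sets for planar graphs.
\newblock {\em Journal of Graph Algorithms and Applications}, 19(1):529--547, 2015.

\bibitem[DKR15]{DKR}
S.~Dahlgaard, M.~B.~T. Knudsen, and N.~Rotbart.
\newblock A simple and optimal ancestry labeling scheme for trees.
\newblock In {\em Proceedings of ICALP 2015}, 2015.

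\bibitem[FHT23]{FHT}
F.~Frati, M.~Hoffmann, and C.~D. T\'oth.
\newblock Universal geometric graphs.
\newblock {\em Combinatorics, Probability and Computing}, 32(5):742--761, 2023. arXiv:2006.11262.

\bibitem[GLST23]{GLST}
E.~Gy\H{o}ri, B.~Li, N.~Salia, and C.~Tompkins.
\newblock A note on universal graphs for spanning trees.
\newblock arXiv:2311.01488, 2023.

\bibitem[HST26]{HST}
Z.~He, N.~Salia, and C.~Tompkins.
\newblock Universal graphs for spanning trees.
\newblock arXiv:2612.11535, 2026.

\bibitem[SSS18]{SSS}
M.~Scheucher, H.~Schrezenmaier, and R.~Steiner.
\newblock A note on universal point sets for planar graphs.
\newblock arXiv:1811.06482, 2018.

\bibitem[ST83]{ST}
D.~D. Sleator and R.~E. Tarjan.
\newblock A data structure for dynamic trees.
\newblock {\em Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\end{thebibliography}

\end{document}
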